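\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{{\cal{F}}}
\newcommand{\A}{{\cal{A}}}

\newtheorem{theorem}{Theorem}

\title{A short proof of the bound on lenses in arrangements of pairwise intersecting circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinchasi proved that $n$ pairwise intersecting circles in the plane form at most
$2n-2$ lenses. We give a short proof of this tight bound, allowing touching circles
and points common to many circles. The geometric core is one observation: given two
lenses, the perpendicular bisector of two suitable intersection points separates two
of the four centers from the other two. The only result we quote is Euler's bound for
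bipartite planar graphs.
\end{abstract}

\section{Introduction}

Let $\F=\{C_1,\dots,C_n\}$ be a family of distinct circles in the plane, every two of
which cross or touch. Write $A_i$ for the center of $C_i$ and $D_i$ for the closed disc
that it bounds. The centers are distinct, since concentric circles do not meet.
The \emph{vertices} of the arrangement $\A(\F)$ are the points lying on at least two
circles. They cut the circles into \emph{edges}, and the components of the complement
of the circles are the \emph{faces}. Two crossing circles $C_i$ and $C_j$ \emph{create a
lens} if the interior of $D_i\cap D_j$ is a face with exactly two edges, namely
$C_i\cap D_j$ and $C_j\cap D_i$. Both circles are then said to \emph{support} the lens.

Lenses are one kind of \emph{digon}, or face with two edges. According to a conjecture of
Gr\"unbaum \cite{G72}, a simple arrangement (one with no triple points) of $n>2$ pairwise
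crossing pseudo-circles has at most $2n-2$ digons. Special cases were settled in
\cite{ANPPSS04} and \cite{FRS23}. For lenses formed by circles, Alon, Last, Pinchasi,
and Sharir \cite{ALPS01} obtained a linear bound, and Pinchasi found the exact one,
with no general position assumption. His theorem is the subject of this note.

\begin{theorem}[\cite{P24}]\label{theorem:lenses}
An arrangement of $n$ pairwise intersecting circles in the plane has at most $2n-2$
lenses. For every $n\geq 4$ this number is attained.
\end{theorem}

The extremal example goes back to Gr\"unbaum \cite{G72}. Here is one way to write it
down. Take the half-planes $x\leq 0$ and $y\leq 0$, and the discs with center $(t,t)$
and radius $t$, for $n-2$ values of $t$ in $[\sqrt2-1,\sqrt2+1]$ that include both ends.
Each disc touches both half-planes. The two extreme discs touch at the point
$(1/\sqrt2,1/\sqrt2)$. This point is interior to the other discs, and no disc contains
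another, so all other pairs of these circles cross. We have $2n-3$ touching points, none
of them on a third curve, and a small increase of the radii turns each into a lens.
Now invert about a point outside all the discs and half-planes. The result is a family
of $n$ pairwise crossing circles, in which the quadrant $x,y\leq 0$ has become one more
lens.

The proof of the upper bound in \cite{P24} joins two centers by a segment when their
circles create a lens. Its main step shows that, with one exceptional configuration, no
two of these segments are \emph{avoiding}, that is, opposite sides of a convex
quadrilateral. This is done by inflating a circle and analyzing the possible positions
of several arcs. A generic inversion takes care of collinear centers, a charging argument
takes care of the exception, and a theorem of Katchalski and Last \cite{KL98} and Valtr
\cite{V98} on graphs with no avoiding edges gives the bound.
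Ackerman, Dam\'asdi, Keszegh, Pinchasi, and Raffay \cite{ADKPR24} later bounded the number
of all digons in simple arrangements of pairwise crossing circles. They reproved the main
step for such arrangements, by following four arcs around the boundary of a union of two
discs, and replaced the theorem of \cite{KL98,V98} by a drawing on the sphere. In
\cite{ADKPR25} they proved Gr\"unbaum's conjecture itself, using the Hanani--Tutte theorem
and a case analysis.

Our contribution is to reduce the main step to two lines of inequalities between
distances, displayed in (\ref{eq:bisector}) below. They also cover collinear centers and
multiple points, so the circles never have to be moved. Comparing distances across a
perpendicular bisector is a familiar device from Voronoi diagrams and Delaunay graphs,
but we have not seen it applied to lenses. The other two ingredients are adapted from the
papers above, and we prove both in full. One is the idea, from \cite{P24}, of trading a
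lens for a pair of touching circles. The other is the following directed version of the
theorem of \cite{KL98,V98}, which we prove by the spherical drawing of \cite{ADKPR24}.
(Swanepoel \cite{S08} had used a similar double cover for diameter graphs.)
Call two ordered pairs $(i,j)$ and $(k,l)$ \emph{independent} if $i\neq k$ and
$j\neq l$. We write $[AB]$ for a closed segment, which may be a single point.

\begin{theorem}\label{theorem:count}
Let $A_1,\dots,A_n$ be distinct points in the plane, $n\geq 2$, and let $E$ be a set of
ordered pairs of distinct indices. If $[A_iA_l]$ and $[A_jA_k]$ are disjoint for all
independent $(i,j),(k,l)\in E$, then $|E|\leq 4n-4$.
\end{theorem}

We now prepare the family $\F$. Deleting a circle that supports no lens destroys no
lens, so we assume from here on that \emph{every circle supports a lens}. In particular,
each circle carries at least two vertices. Say that $i$ and $j$ are \emph{neighbors} if
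$C_i$ and $C_j$ create a lens or touch externally. The arc of $C_j$ interior to $D_i$ is
then an open edge of $\A(\F)$ or is empty. Hence:
\begin{equation}\label{eq:basic}
\text{if $i$ and $j$ are neighbors, then no vertex on $C_j$ is interior to $D_i$.}
\end{equation}

As in \cite{P24}, it follows that no two circles touch internally. Indeed, suppose that
$C_k$ touches $C_i$ from the inside at $P$, and let $C_j$ create a lens with $C_i$.
By (\ref{eq:basic}), $C_j$ can meet $C_k$ only at $P$. So it is tangent there to $C_k$,
and hence to $C_i$, although it crosses $C_i$. Thus \emph{all touchings are external, and
consequently no three circles are tangent at one point}.

Under these assumptions we prove the following statement. It includes the result of
\cite{P24} on avoiding segments, because the diagonals of a convex quadrilateral meet.

\begin{theorem}\label{theorem:main}
Let $(i,j)$ and $(k,l)$ be independent pairs of neighbors. If $[A_iA_l]$ meets
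$[A_jA_k]$, then the four indices are distinct, and there is a point $M$ at which $C_i$
touches $C_l$ and $C_j$ touches $C_k$.
\end{theorem}

Theorems \ref{theorem:main} and \ref{theorem:count} are proved in Sections
\ref{section:main} and \ref{section:count}. Section \ref{section:lenses} combines them
into the upper bound of Theorem \ref{theorem:lenses}.

\section{Proof of Theorem \ref{theorem:main}.}\label{section:main}

Note that $\{i,l\}$ and $\{j,k\}$ are disjoint, although $i=l$ or $j=k$ is allowed.
Suppose that the segments meet and that there is no such point $M$. Then we can choose
two \emph{distinct} vertices $X\in C_i\cap C_l$ and $Y\in C_j\cap C_k$.
The point $X$ is on $C_i$, while $Y$ is on $C_j$ and so, by (\ref{eq:basic}), is not
interior to $D_i$. This gives the first of the following inequalities, and the other
three hold for the same reason:
\begin{equation}\label{eq:bisector}
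\begin{aligned}
|A_iX|&\leq|A_iY|, &\qquad |A_lX|&\leq|A_lY|,\\
|A_jY|&\leq|A_jX|, &\qquad |A_kY|&\leq|A_kX|.
\end{aligned}
\end{equation}
Therefore $[A_iA_l]$ and $[A_jA_k]$ lie in opposite closed half-planes bounded by the
perpendicular bisector $b$ of $[XY]$ (see Figure \ref{fig:bisector}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\clip (-4.3,-1.1) rectangle (4.3,4.6);
\begin{scope}
\clip (-2,0) circle (2.05);
\fill[black!30] (2,0) circle (2.05);
\end{scope}
\begin{scope}
\clip (0,1.05) circle (0.45);
\fill[black!30] (0,3.7) circle (2.3);
\end{scope}
\draw[gray] (-2,0) circle (2.05);
\draw[gray] (2,0) circle (2.05);
\draw[gray] (0,1.05) circle (0.45);
\draw[gray] (0,3.7) circle (2.3);
\draw[thick] (-2,0) -- (0,3.7);
\draw[thick] (2,0) -- (0,1.05);
\draw[dotted] (-1.549,2.0) -- (0.392,1.271);
\draw[dashed] (-1.526,-0.888) -- (0.442,4.353) node[right] {$b$};
\fill (-2,0) circle (1.4pt) node[left] {$A_i$};
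\fill (2,0) circle (1.4pt) node[right] {$A_j$};
\fill (0,1.05) circle (1.4pt) node[below] {$A_k$};
\fill (0,3.7) circle (1.4pt) node[left] {$A_l$};
\fill (-1.549,2.0) circle (1.4pt) node[above] {$X$};
\fill (0.392,1.271) circle (1.4pt) node[right] {$Y$};
\end{tikzpicture}
\caption{Two lenses (shaded). The bisector $b$ of $[XY]$ separates $[A_iA_l]$ from
$[A_jA_k]$.}\label{fig:bisector}
\end{figure}

Segments in opposite closed half-planes can meet only if an endpoint of one lies on the
other. By symmetry we may assume that $A_j\in[A_iA_l]$. Then $A_j$ is on $b$ and is
strictly between $A_i$ and $A_l$, which forces $A_i$ and $A_l$ onto $b$ as well. So each
of $C_i,C_j,C_l$ passes through both $X$ and $Y$. In particular, the neighbors $i$ and
$j$ create a lens. But of three discs whose boundaries pass through $X$ and $Y$, the one
with the middle center contains the intersection of the other two. Hence the arc
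$C_l\cap D_i$ runs through the lens $D_i\cap D_j$, a contradiction. \qed

\section{Proof of Theorem \ref{theorem:count}.}\label{section:count}

Disjoint segments stay disjoint when their endpoints move slightly, so we may assume
that no three of the points are collinear. Then any set of at most three of the vectors
$a_i=(A_i,1)\in\mathbb{R}^3$ is linearly independent. Draw a bipartite graph on the
unit sphere, with the $2n$ vertices $\pm a_i/|a_i|$, as follows. For each $(i,j)\in E$,
join $a_i/|a_i|$ to $-a_j/|a_j|$ by the arc of all unit vectors $sa_i-ta_j$ with
$s,t\geq 0$.

By linear independence, no arc passes through a vertex other than its ends, and two arcs
with a common end meet nowhere else. Two arcs with no common end come from independent
pairs $(i,j)$ and $(k,l)$. If they met, we would have $sa_i-ta_j=s'a_k-t'a_l$, that is,
\[
sa_i+t'a_l=ta_j+s'a_k,
\]
with nonnegative coefficients, not all zero. The last coordinate gives $s+t'=t+s'>0$, and
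division by this number produces a common point of $[A_iA_l]$ and $[A_jA_k]$, contrary to
the hypothesis. So the graph is planar. By Euler's formula, a simple bipartite planar graph
with $N\geq 3$ vertices has at most $2N-4$ edges. Thus $|E|\leq 4n-4$. \qed

\section{Proof of Theorem \ref{theorem:lenses}.}\label{section:lenses}

Let $m\geq 1$ be the number of lenses, and start with the $2m$ ordered pairs $(i,j)$ such
that $C_i$ and $C_j$ create a lens. If no two circles touch, then Theorems
\ref{theorem:main} and \ref{theorem:count} give $2m\leq 4n-4$ at once.

In general we first exchange some of the pairs. Let $P_{ij}$ be the vertex of the lens
$D_i\cap D_j$ for which the triangle $A_iA_jP_{ij}$ is oriented counterclockwise.
\begin{center}
\emph{If some circle $C_h$ touches $C_i$ at $P_{ij}$, replace $(i,j)$ by $(i,h)$.}
\end{center}
Call the resulting set of pairs of neighbors $E$. A new pair $(i,h)$ differs from all the
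original pairs, since its circles touch. It also determines the pair that it replaces,
because $C_i\cap D_j$ is the edge of $\A(\F)$ that arrives at the touching point
counterclockwise along $C_i$, and this edge borders only one face inside $D_i$.
Therefore $|E|=2m$.

Suppose that $[A_iA_l]$ meets $[A_jA_k]$ for some independent $(i,j),(k,l)\in E$.
By Theorem \ref{theorem:main}, the four circles are distinct, $C_i$ touches $C_l$ at a
point $M$, and $C_j$ touches $C_k$ at $M$. As no three circles are tangent at $M$, the
circle $C_i$ crosses $C_j$ there, and $C_k$ crosses $C_l$. So $(i,j)$ and $(k,l)$ are
original pairs that were not replaced, and $M$ is a vertex of both lenses. The touchings
are external, so $M$ lies between $A_i$ and $A_l$, and between $A_j$ and $A_k$. It follows
that the triangles $A_iA_jM$ and $A_kA_lM$ have opposite orientations, and hence
$M=P_{ij}$ or $M=P_{kl}$. In the first case $(i,j)$ would have been replaced, and in the
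second case $(k,l)$ would have been. This is a contradiction.

Thus Theorem \ref{theorem:count} applies to $E$ and gives $2m\leq 4n-4$, that is,
$m\leq 2n-2$. \qed

\end{document}
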